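\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The characteristic equation governs all positive solutions of the
Tsallis family of nonlinear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendes and Pedron introduced a family of nonlinear equations of order $N$ and
found one $q$-exponential solution for each root of a characteristic
polynomial. The converse is proved here for every order and arbitrary real
coefficients. A positive solution that dies out exists if and only if the
polynomial has a positive root, and an unbounded one exists if and only if it
has a negative root. Each such solution has the size of a $q$-exponential
solution, and is either asymptotic to one or crosses one infinitely often. This
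holds for $q>(N-2)/(N-1)$, $q\neq1$, and the threshold is sharp. For generic
coefficients and $q$ near $1$ the $q$-exponentials give the exact asymptotics.
The WKB-like approximation is extended to every order and is shown to give the
correct order of magnitude, with an amplitude fixed by a corrected
characteristic equation. Applications are made to anomalous diffusion,
sliding-mode differentiators and the Thomas-Fermi equation.
\end{abstract}

\maketitle

\section{Introduction}

A linear equation with real constant coefficients,
\begin{equation}
\sum_{n=0}^N a_nD^np=0,\qquad D=\dd/\dd x,
\label{lin}
\end{equation}
has the solution $\exp(-\lambda x)$ whenever $\sum a_n(-\lambda)^n=0$. Because
of superposition, this algebraic equation says much more. A solution can be
positive on a half-line only if some root is real, and the real roots fix its
possible rates of growth or decay.

Starting from the Tsallis entropy \cite{tsallis}, Mendes and Pedron \cite{mp}
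replaced Eq.~(\ref{lin}) by
\begin{equation}
\sum_{n=0}^N a_nD^np^{q_n}=0,\qquad q_n=1+(N-n)(q-1).
\label{fam}
\end{equation}
They showed that the $q$-exponential
$p_0[1-(1-q)p_0^{q-1}\lambda x]^{1/(1-q)}$ is a solution when $\lambda$ is a
root of
\begin{equation}
\Delta(\lambda)=\sum_{n=0}^Na_n\,q_1\cdots q_n\,(-\lambda)^n .
\label{char}
\end{equation}
They also proposed a formal WKB-like approximation for $N=2$ with a variable
coefficient. Since superposition is lost, they dealt only with particular
solutions. This leaves the question of whether $\Delta$ says anything about the
other solutions.

Answers are known in two cases. For $N=2$ the problem reduces to first order;
see Ref.~\cite{csl} for the general solution with $q=2$. If only $a_0$ and
$a_N$ are nonzero, Eq.~(\ref{fam}) is the Emden-Fowler equation \cite{kc}. For
$p^{(N)}=(-1)^N|p|^k$, $k>1$, Kozlov \cite{kozlov} proved pointwise two-sided
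power bounds for solutions on a half-line. He also showed that these solutions
are exact powers for $N\le4$, but not always for large $N$. Astashova obtained
uniform estimates for positive solutions of quasilinear equations \cite{a08},
and power asymptotics of blow-up for $k$ near $1$ \cite{a17}. Log-periodic
blow-up is known for $N\ge12$ \cite{av}. These results do not cover
Eq.~(\ref{fam}), whose intermediate terms are nonlinear, have arbitrary signs,
and are as large as the extreme terms. To my knowledge, no converse of
Eq.~(\ref{char}) has been available for the full family when $N\ge3$.

The purpose of this work is to prove that converse. Local estimates are derived
first (Section~{\bf II}). They yield the existence criterion and the asymptotic
behavior of positive solutions, which are applied to diffusion fronts and to
differentiators (Section~{\bf III}). The WKB-like approximation is then treated
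at every order and applied to the Thomas-Fermi equation (Section~{\bf IV}).
Three ideas are borrowed: nonlinear test functions \cite{mitpoh}, the selection
of a doubling point \cite{pqs}, and the use of a Hopf bifurcation to produce
log-periodic solutions \cite{kozlov}.

\section{First order equation and local estimates at higher order}

For the first order equation $p'=-\lambda p^q$, the function $p^{1-q}$ is
linear in $x$. The natural size of a solution that is positive on an interval
of length $h$ is therefore $h^{1/(1-q)}$. This section shows how much of this
fact survives at higher order. Unless otherwise stated,
\begin{equation}
N\ge2,\qquad a_N=1,\qquad a_0\neq0,\qquad q\ne1,\qquad q>\frac{N-2}{N-1}.
\label{range}
\end{equation}
The last condition means that $q_1>0$, so $q_1,\dots,q_N$ are positive. The
exponent $q_0$ may be negative. A \emph{positive solution} is a continuous
function, positive almost everywhere, for which $p^{q_0}$ is locally integrable
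and Eq.~(\ref{fam}) holds in the sense of distributions. Solutions that touch
zero are thus included.

In this section the coefficients may depend on $x$, with $a_n\in C^n$,
$|a_n^{(k)}|\le B$ for $k\le n$, and $|a_0|\ge1/B$. The positive constants $c$
and $C$ depend only on $N$, $q$ and $B$. By the Leibniz rule, Eq.~(\ref{fam})
is equivalent to a system for locally absolutely continuous functions
$z=(z_1,\dots,z_N)$,
\begin{equation}
z_n'=z_{n-1}-f_{n-1},\quad z_0=0,\quad z_N=p,\qquad
f_k=\sum_{n=k}^{N-1}(-1)^{n-k}\binom nk a_n^{(n-k)}p^{q_n}.
\label{sys}
\end{equation}
Integration from a point $x_1$ gives
\begin{equation}
p(x)=T(x)-\sum_{k=0}^{N-1}\int_{x_1}^x\frac{(x-t)^{N-1-k}}{(N-1-k)!}f_k(t)\,\dd t,
\qquad T(x)=\sum_{n=1}^Nz_n(x_1)\frac{(x-x_1)^{N-n}}{(N-n)!}.
\label{taylor}
\end{equation}

Let $J\ni x_1$ be a compact interval of length $h\le1$, and let $2J$ be the
concentric interval of length $2h$. Write $\|\cdot\|_J$ for the maximum norm
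and $\av{\cdot}{J}$ for the mean value. Equation~(\ref{taylor}) implies
\begin{equation}
\|p-T\|_J\le C\sum_{n<N}h^{N-n}\av{p^{q_n}}{J}.
\label{rem}
\end{equation}
Every positive solution satisfies the following estimates, provided that the
intervals appearing in them lie in its domain:
\begin{align}
\|p\|_J+h^N\av{p^{q_0}}{J}&\le C\av{p}{2J}, \label{ea}\\
\|p\|_J&\le Ch^{1/(1-q)} &&(q>1),\ 2J\text{ in the domain}, \label{eb}\\
\|p\|_J&\ge c\,h^{1/(1-q)} &&(q<1), \label{ec}\\
\int_Jp^{q_0}\,\dd x&\le C(1+\|p\|_J)^q &&(q<1). \label{ed}
\end{align}

\emph{Proof of (\ref{ea}) and (\ref{eb}).}
Let $0\le\psi\le1$ be a smooth cutoff, equal to $1$ on $J$ and supported in
$2J$, with $|\psi^{(k)}|\le Ch^{-k}$. Testing Eq.~(\ref{fam}) with $\psi^K$,
for a fixed integer $K>N$, gives
\[
\int\psi^Kp^{q_0}\le C\sum_{n=1}^N\int h^{-n}\psi^{K-n}p^{q_n}
=C\sum_{n=1}^N\int(\psi^Kp^{q_0})^{1-n/N}(h^{-N}\psi^{K-N}p)^{n/N}.
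\]
The equality holds because the $q_n$ form an arithmetic progression. Young's
inequality now yields
\begin{equation}
Y:=\av{\psi^Kp^{q_0}}{2J}\le Ch^{-N}\av{\psi^{K-N}p}{2J}.
\label{cap}
\end{equation}
Polynomials of degree less than $N$ satisfy $\|T\|_J\le C\av{|T|}{J}$.
Moreover, $h^{N-n}p^{q_n}\le p+h^Np^{q_0}$. Using Eq.~(\ref{rem}) twice,
\begin{equation}
\|p\|_J\le C\av{p+h^Np^{q_0}}{J}.
\label{mean}
\end{equation}
Equations~(\ref{cap}) and (\ref{mean}) prove (\ref{ea}). For $q>1$ take
$(K-N)q_0\ge K$. H\"older's inequality turns Eq.~(\ref{cap}) into
$h^NY\le CY^{1/q_0}$, so $Y^{1/q_0}\le Ch^{1/(1-q)}$. The right side of
Eq.~(\ref{mean}) is at most $CY^{1/q_0}$, which proves (\ref{eb}).

\emph{Proof of (\ref{ec}).}
Put $H=p^{1-q}$ and suppose that $\|H\|_J\le\delta h/6$. Choose $x_2$ in the
middle third of $J$ with $H(x_2)>0$, and let $y$ maximize
$H(x)-\delta|x-x_2|$ on $J$. Then $H(y)>0$, $|y-x_2|\le h/6$, and
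$H(x)\le H(y)+\delta|x-y|$ on $J$. Let $I$ have center $y$ and length
$s=H(y)/(2\delta)$. It follows that $4I\subset J$ and $H\le2H(y)$ on $4I$.
Since $p=H^Np^{q_0}$, two applications of (\ref{ea}) give
\[
p(y)\le C\av{p}{2I}\le CH(y)^N\av{p^{q_0}}{2I}
\le CH(y)^Ns^{-N}\av{p}{4I}\le C\delta^Np(y).
\]
This is impossible for small $\delta$.

\emph{Proof of (\ref{ed}).}
Since $q_0<q$, only the case $q_0<0$ needs proof. In this case
$0<Nq_1=1+(N-1)q_0<1$. Fix an integer $L$ with $L^{Nq_1}\ge6N$. The main step
is to find $\eta\in(0,1)$ and $Z_0\ge1$ such that, for intervals
$I_0\subset J$,
\begin{equation}
Z\le|z_1|\le(1+\eta)Z\ \text{ on } I_0,\quad Z\ge Z_0
\quad\Longrightarrow\quad\int_{I_0}p^{q_0}\le C.
\label{band}
\end{equation}

Let $I\subset I_0$ have length $s$, and form $T$ at a point $x_1\in I$. The
leading coefficient of $T$ is $z_1(x_1)/(N-1)!$, so
$W:=\|p\|_I+\|T\|_I\ge\|T\|_I\ge cZs^{N-1}$. Because $f_0=-z_1'$, an
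integration by parts bounds the term $k=0$ of Eq.~(\ref{taylor}) by
$\eta Zs^{N-1}$. The other terms are bounded by
$CW\sum_{n=1}^{N-1}(sW^{q-1})^{N-n}$, and
$sW^{q-1}\le CZ^{q-1}s^{q_1}\le CZ^{q-1}$. Thus
$\|p-T\|_I\le C(\eta+Z^{q-1})W$. For small $\eta$ and large $Z_0$ this gives
\[
\|p-T\|_I\le\tfrac12(L+1)^{1-N}\|T\|_I .
\]

Divide $I$ into $L$ equal parts. Call a part bad if its distance to the real
part of some zero of $T$ is less than $s/L$. There are at most $3N$ bad parts.
On the other parts, factoring $T$ gives $|T|\ge(L+1)^{1-N}\|T\|_I$, and hence
$p\ge cs^{N-1}$. These parts contribute at most $Cs^{Nq_1}$ to $\int p^{q_0}$.
Start with $I=I_0$ and repeat the division on each bad part. The total length
of the bad parts tends to zero, and the contributions add up to at most
$C\sum_{j\ge0}(3NL^{-Nq_1})^j\le2C$. This proves (\ref{band}).

Finally, let $S=(1+\|p\|_J)^q$, so that $z_1'=-a_0p^{q_0}+O(S)$. On any
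interval as in (\ref{band}), $z_1$ varies by at most $C_1S$. Suppose that
$|z_1|$ takes a value $(1+\eta/2)Z$ with $Z>Z_0+2C_1S/\eta$. Then it cannot
leave the band $[Z,(1+\eta)Z]$ anywhere on $J$, and (\ref{band}) applies with
$I_0=J$. Otherwise $|z_1|\le CS$ on $J$, and integrating $z_1'$ gives
(\ref{ed}).

\section{Family of equations with constant coefficients}

Let the $a_n$ be real constants, and let $p$ be a positive solution on
$[x_0,\omega)$. Call the end $\omega$ \emph{regular} if it is finite and $z$
has a finite nonzero limit there, and \emph{singular} otherwise. Thus
$\omega=\infty$ is always singular. Left ends are reduced to right ends by
$x\to-x$.

For $q>1$ a finite singular end is a \emph{blow-up}, that is, $p$ is unbounded.
Indeed, if $p$ is bounded then $z$ has a limit, and the limit is nonzero
because the system (\ref{sys}) is locally Lipschitz. For $q<1$,
Eqs.~(\ref{rem}) and (\ref{ed}) show that $p$ is bounded and $z$ has a limit at
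any finite end. A finite singular end is then an \emph{extinction}, $z\to0$. In
that case Eq.~(\ref{taylor}) with $x_1=\omega$ shows that
$V=\|p\|_{[\omega-h,\omega]}$ satisfies
$V\le o(h^{N-1})+C\sum_{n=1}^{N-1}h^{N-n}V^{q_n}$. Since $1/(1-q)>N-1$, it
follows that
\begin{equation}
p=o\big((\omega-x)^{N-1}\big).
\label{flat}
\end{equation}

Put $\xi=x$ if $\omega=\infty$, and $\xi=x-\omega$ otherwise. Let $\e=\pm1$ be
the sign of $(q-1)\xi$ near $\omega$. For $\lambda$ of sign $\e$, the
$q$-exponential attached to this end is
\[
p_\lambda=[(q-1)\lambda\xi]^{1/(1-q)} .
\]
The function $M=p_\e$ tends to $0$ if $\e=1$ and to $\infty$ if $\e=-1$.
Define
\begin{equation}
\tau=-\e\ln M,\qquad u=p/M,\qquad U(\tau)=\max_{[\tau,\tau+1]}u .
\label{var}
\end{equation}
In all cases $\tau\to\infty$ as $x\to\omega$.

\begin{theorem}
Assume (\ref{range}), and let $p$ be a positive solution with a singular end.

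(i) For all large $\tau$, $c\le U(\tau)\le C$, where $c$ and $C$ depend only on
$N$, $q$ and the coefficients.

(ii) The polynomial $\Delta$ has a root $\lambda$ of sign $\e$ such that either
$p/p_\lambda\to1$, or $p-p_\lambda$ changes sign infinitely often as
$x\to\omega$.

Consequently, a positive solution that dies out, at $+\infty$ or by extinction,
exists if and only if $\Delta$ has a positive root. A positive solution that is
unbounded as $x$ increases exists if and only if $\Delta$ has a negative root.
\end{theorem}

The last assertions follow from (i), (ii) and the solutions $p_\lambda$ of
Ref.~\cite{mp}. The proof of (i) and (ii) has four steps. The first two will be
used again in Section~{\bf IV}.

\emph{Step 1: rescaling.}
Let $\ell=\dd x/\dd\tau=M^{1-q}$, $\zeta_n=z_n\ell^{N-n}/M$ and
$G=\sum_{n<N}u^{q_n}$. Then $\zeta_N=u$, and Eq.~(\ref{sys}) becomes
\begin{equation}
\partial_\tau\zeta_n=\e r_n\zeta_n+\zeta_{n-1}+O(G),\qquad r_n=q_n>0 .
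\label{zeta}
\end{equation}
Choose $b>0$ with $r_n\ge2b$ for all $n$, and use the norm
$|\zeta|=\sum b^n|\zeta_n|$. Almost everywhere,
\begin{equation}
\e\,\partial_\tau|\zeta|\ge b|\zeta|-CG,\qquad
\big|\partial_\tau|\zeta|\big|\le C(|\zeta|+G).
\label{ly}
\end{equation}
For $x_1$ near $\omega$, the function $v(t)=p(x_1+\ell(x_1)t)/M(x_1)$ also
solves Eq.~(\ref{fam}). For $|\tau-\tau(x_1)|\le2$, both $\dd t/\dd\tau$ and
$v/u$ lie between fixed positive constants. The estimates of Section~{\bf II},
applied to $v$ on a bounded number of short intervals, give
\begin{equation}
U\le C\quad(q>1),\qquad
U\ge c\ \text{ and }\int_\tau^{\tau+1}G\le C(1+U)^q\quad(q<1).
\label{half}
\end{equation}
The coefficients of $T$ are bounded by its maximum, so Eq.~(\ref{rem}) also
gives
\begin{equation}
cU(\tau)\le\max_{[\tau,\tau+1]}|\zeta|\le CU(\tau)+C\int_\tau^{\tau+1}G .
\label{obs}
\end{equation}

\emph{Step 2: either (i) holds, or $\e(q-1)<0$ and $U^{1-q}\to\infty$.}
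Let $q>1$. Since $u\le C$, one has $G\le Cu^q\le C|\zeta|^q$. By
Eq.~(\ref{ly}), $\zeta$ never vanishes, and
$\e\,\partial_\tau|\zeta|\ge b|\zeta|/2$ in a fixed ball $|\zeta|\le c$. If
$\e=1$, the trajectory eventually stays outside this ball. If $\e=-1$, it
either stays outside or tends to zero exponentially. Now Eq.~(\ref{obs}) gives
the claim.

Let $q<1$, and put $X_j=|\zeta(j)|$ for large integers $j$. Gronwall's
inequality and Eq.~(\ref{half}) show that $m_j=\max_{[j,j+1]}|\zeta|$ satisfies
$m_j\le CX_j+C(1+m_j)^q$. Hence $m_j\le C(1+X_j)$, and Eq.~(\ref{ly}) gives
\begin{equation}
\begin{aligned}
X_{j+1}&\le e^{-b}X_j+C(1+X_j)^q&&(\e=-1),\\
X_{j+1}&\ge e^{b}X_j-C(1+X_j)^q&&(\e=1).
\end{aligned}
\label{rec}
\end{equation}
In the first case $X_j$ is eventually below a fixed constant. In the second
case either the same is true or $X_j$ grows geometrically. Equations
(\ref{half}) and (\ref{obs}) again give the claim.

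\emph{Step 3: the second possibility does not occur at a singular end.}
If $\e(q-1)<0$, then $\omega$ is finite. The linear part of Eq.~(\ref{zeta})
has the distinct eigenvalues $\e q_1,\dots,\e q_N$. In the $\ell^1$ norm of an
eigenbasis, Eqs.~(\ref{ly}) and (\ref{rec}) hold with $b=\min(1,q_1)$.

If $q>1$ and $\zeta\to0$ exponentially, then $|\zeta|^{q-1}$ is integrable, so
$|\zeta|=O(e^{-\tau})$. Thus $p=e^\tau u$ is bounded and there is no blow-up.
If $q<1$ and $X_j$ grows geometrically, then $\sum X_j^{q-1}<\infty$. Hence
$X_j$ and $U(j)$ are at least positive multiples of $e^{jq_1}$. Along a
sequence, $p$ is then at least a positive multiple of
$M^{1-q_1}=|(q-1)\xi|^{N-1}$. This contradicts Eq.~(\ref{flat}), and (i)
follows.

\emph{Step 4: a sum rule.}
In the variables (\ref{var}), Eq.~(\ref{fam}) reads
\begin{equation}
\sum_{n=0}^Na_nP_n(\partial_\tau)u^{q_n}=0,\qquad
P_n(s)=\prod_{k=1}^n(s-\e q_k).
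\label{aut}
\end{equation}
Its undifferentiated terms add up to
\[
F(u)=\sum_na_nP_n(0)u^{q_n}=u^{q_0}\Delta(\e u^{1-q}).
\]
Test Eq.~(\ref{aut}) with a cutoff equal to $1$ on $[\tau_1,\tau_2]$ and
supported in $[\tau_1-1,\tau_2+1]$. By (i) and Eq.~(\ref{half}), each
$u^{q_n}$ has bounded integrals over unit intervals. Therefore
\begin{equation}
\left|\int_{\tau_1}^{\tau_2}u^{q_0}\Delta(\e u^{1-q})\,\dd\tau\right|\le C
\qquad\text{for all large }\tau_1<\tau_2 .
\label{sum}
\end{equation}

The positive zeros $u_*$ of $F$ are the constants $p_\lambda/M$, where
$\lambda$ runs over the roots of $\Delta$ of sign $\e$. Suppose that no
difference $u-u_*$ changes sign infinitely often. This includes the case in
which there is no such zero. Then $F(u)$ eventually keeps one sign, so
$\int^\infty|F(u)|\,\dd\tau<\infty$.

The derivative $\partial_\tau u=\e u+\zeta_{N-1}-a_{N-1}u^q$ is bounded. If $u$
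had no limit, it would cross some compact interval of $(0,\infty)$ free of
zeros of $F$ infinitely often. Each crossing would add a fixed amount to the
integral. Hence $u$ converges. Its limit is positive by (i) and is a zero of
$F$ by Eq.~(\ref{sum}). This proves Theorem~1.

\medskip
\emph{The threshold in (\ref{range}) is sharp.}
Let $q\le(N-2)/(N-1)$, so that $q_0<0$. The solution of $p^{(N)}=p^{q_0}$ with
$p(0)=\dots=p^{(N-1)}(0)=1$ exists for all $x\ge0$ and exceeds
$x^{N-1}/(N-1)!$. Below the threshold this contradicts (i). At the threshold it
contradicts (ii), since $\Delta\equiv-1$.

\emph{The alternative in (ii) is needed for every $N\ge3$.}
Fix any admissible $q$ and either sign $\e$. For $|\mu|<1$ expand
\[
Q(s)=(s^2-2\mu s+1)(s+\e)^{N-3}=\sum_{n=0}^{N-1}\beta_nP_n(s),
\]
and set $\beta_N=0$, $a_0=\e\beta_0$ and $a_n=\beta_{n-1}/q_n+\e\beta_n$. Then
$a_N=1$ and $a_0=\e Q(\e q_1)\ne0$. The identity
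$P_{n+1}(0)=-\e q_{n+1}P_n(0)$ gives $F(1)=0$. The identity
$[s+\e(q-1)]P_n=P_{n+1}+\e q_nP_n$ shows that the linearization of
Eq.~(\ref{aut}) at $u=1$ has the polynomial
\[
\sum_na_nq_nP_n(s)=[s+\e(q-1)]\,Q(s).
\]
At $\mu=0$ a simple pair of zeros crosses the imaginary axis transversally, and
no other zero lies on that axis. By Hopf's theorem \cite{gh},
Eq.~(\ref{aut}) has a nonconstant periodic solution near $1$ for some small
$\mu$. The positive solution $p=Mu$ is asymptotic to no $p_\lambda$.

\medskip
Such oscillations are absent at second order, and generically also near the
extensive limit. The second case of the next theorem carries Astashova's result
for the two-term equation \cite{a17} over to the whole family. As in her work,
the proof uses a flow on a sphere.

\begin{theorem}
Let $p$ be as in Theorem~1 and have no zeros. Then $p/p_\lambda\to1$ for a root
$\lambda$ of $\Delta$ in each of the following cases.

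(a) $N=2$.

(b) Every real zero of $\sum a_ns^n$ is simple and is not the real part of
another zero, and $|q-1|$ is less than a positive constant depending only on
the coefficients.
\end{theorem}

It suffices to show that $\Lambda=-p'/p^q$ has a finite or infinite limit.
Indeed, $(p^{1-q})'=(q-1)\Lambda$, and at a finite end (i) then forces
$p^{1-q}\to0$. By l'H\^opital's rule, $\e u^{1-q}=p^{1-q}/[(q-1)\xi]$ has the
same limit as $\Lambda$. This limit is finite and nonzero by (i), and is a root
by Eq.~(\ref{sum}). In case (a), Eq.~(\ref{fam}) reads
$p^{1-q}\Lambda'=\Delta(\Lambda)$, so $\Lambda$ is monotone.

In case (b), extend the powers to $p<0$ as odd functions and write
Eq.~(\ref{sys}) as $z'=\Phi_q(z)$. Put $z_n=\rho^{q_n}y_n$, with $y$ on the
unit sphere, and $\dd\sigma=\rho^{q-1}\dd x$. Then
\[
\frac{\dd y_n}{\dd\sigma}=\Phi_q(y)_n-\gamma q_ny_n,\qquad
\gamma=\frac{\dd\ln\rho}{\dd\sigma}=\frac{y\cdot\Phi_q(y)}{\sum q_ny_n^2}.
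\]
Since $z_n=M^{q_n}\zeta_n$, (i) and Eq.~(\ref{obs}) show that $\ln\rho$ is
unbounded. As $\gamma$ is bounded, $\sigma\to\infty$. When $q\to1$, the field
on the sphere converges uniformly to the field induced by Eq.~(\ref{lin}).

Let $\alpha_1<\alpha_2<\cdots$ be the distinct real parts of the eigenvalues of
$\Phi_1$. Let $E_i$ be the corresponding invariant subspaces and $\Sigma_i$
their intersections with the sphere. On each $E_i$ choose a Euclidean norm
whose instantaneous growth rate $\tilde\alpha_i$ differs from $\alpha_i$ by
less than a quarter of the smallest gap. Let $w_i$ be the squared norms of the
components of $y$, normalized to have sum $1$. For $q=1$ the function
$\mathcal V=\sum\alpha_iw_i$ satisfies
\[
\frac{\dd\mathcal V}{\dd\sigma}
=\sum_{i,j}w_iw_j(\alpha_i-\alpha_j)(\tilde\alpha_i-\tilde\alpha_j)>0
\qquad\text{outside }\bigcup\Sigma_i .
\]

Fix disjoint $\delta$-neighborhoods of the $\Sigma_i$. For $q$ near $1$, a
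passage from distance $\delta/2$ to distance $\delta$ raises $\mathcal V$ by at
least some $c'>0$. Choose $\delta'<\delta/2$ so that
$|\mathcal V-\alpha_i|<c'/3$ within distance $\delta'$ of $\Sigma_i$. For $q$
still nearer to $1$, $\mathcal V$ increases at a rate bounded below outside the
$\delta'$-neighborhoods. Every excursion from them therefore ends, and one that
leaves the $\delta$-neighborhoods ends at a larger index $i$. Thus $y$
eventually remains within $\delta$ of a single $\Sigma_i$.

If $E_i$ contains no real eigenvector, every nonzero solution of
Eq.~(\ref{lin}) in $E_i$ changes sign for arbitrarily large $x$. By compactness
and continuous dependence, $y_N$ would then become negative when $\delta$ and
$|q-1|$ are small. Hence, by hypothesis, $E_i$ is a line. The two points of
$\Sigma_i$ are hyperbolic equilibria with $y_N\neq0$, and near them the field
is smooth in $(y,q)$. For small $\delta$ and $|q-1|$, the stable manifold
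theorem \cite{gh} shows that $y$ converges to the perturbed equilibrium.
Therefore $\Lambda=a_{N-1}-y_{N-1}/y_N^q$ converges, which proves Theorem~2.

\subsection{Application to anomalous diffusion fronts}

The correlated diffusion equation
$\partial_t\phi=\partial_x^2\phi^\nu$ considered in Ref.~\cite{mp} has the
gradient extension
\begin{equation}
\partial_t\phi=\sum_{n=1}^N\kappa_n\,\partial_x^{n+1}\phi^{\nu_n},\qquad
\nu_n=1+n(\nu-1),\quad \nu>1,\quad\kappa_N\ne0 .
\label{pde}
\end{equation}
A front of speed $v\ne0$ is a continuous weak solution $\phi(x-vt)$ that is
positive for $x<vt$ and zero for $x\ge vt$. One integration gives
$v\phi+\sum\kappa_nD^n\phi^{\nu_n}=0$. This is Eq.~(\ref{fam}) for
$p=\phi^{\nu_N}$, with $q_n=\nu_n/\nu_N$, and the edge of the front is an
extinction point. By Theorem~1, a front of any shape exists if and only if
\[
v+\sum_{n=1}^N\kappa_n\,\nu_1\cdots\nu_n\,(-\mu)^n=0
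\]
has a root $\mu>0$. Near the edge, every front has size $(vt-x)^{1/(\nu-1)}$ in
the sense of (i). For example, the equation
$\partial_t\phi=\partial_x^2\phi^\nu-\kappa\,\partial_x^4\phi^{3\nu-2}$ with
$\kappa>0$ has an advancing front exactly when
\[
0<v\le\frac{2\nu}{\sqrt{27\kappa(2\nu-1)(3\nu-2)}} .
\]
The fourth order term thus imposes a maximum speed on nonnegative fronts.

\subsection{Application to sliding-mode differentiators}

For $q\ge1-1/N$, Eq.~(\ref{fam}) makes sense for $p$ of either sign if
$p^{q_n}$ is read as $|p|^{q_n}\mathrm{sgn}\,p$. When $q_0=0$, the value
$\mathrm{sgn}\,0$ may be any number in $[-1,1]$. Follow a solution to the right
for as long as $z$ is finite and nonzero, so that its end is singular. The
zeros of $p$ form a null set, because at almost every zero Eq.~(\ref{sys})
gives successively $z_{N-1}=\dots=z_1=0$. Theorem~1, applied to $\pm p$, now
gives the exact analogue of the linear oscillation criterion: \emph{every
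nonzero solution changes sign infinitely often if and only if $\Delta$ has no
real root.}

With this reading, Eq.~(\ref{sys}) is the error system of a homogeneous
observer \cite{pfm}. For $q=1-1/N$ it is that of Levant's differentiator
\cite{levant}, acting on a polynomial of degree less than $N$. Here $q_n=n/N$.
A nonzero error can therefore reach zero with only finitely many changes of
sign if and only if $\sum n!\,a_n(-\mu)^n$ has a positive root.

\section{Variable coefficients and the WKB-like approximation}

Now let the $a_n$ be smooth functions on $[x_0,\omega)$, still under
(\ref{range}). Let $\lambda(x)$ be a smooth nonvanishing function of sign $\e$.
The natural choice is a root of Eq.~(\ref{char}) with the coefficients frozen
at $x$. The WKB-like approximation of Ref.~\cite{mp}, written for any order, is
\begin{equation}
M(x)=\Big[M_0^{1-q}+(q-1)\int_{x_0}^x\lambda(t)\,\dd t\Big]^{1/(1-q)}.
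\label{wkb}
\end{equation}
Assume that $M$ is finite and positive and tends to $0$ or $\infty$ at
$\omega$. Define $\tau$, $u$ and $U$ by Eq.~(\ref{var}), and put
\begin{equation}
\ell=\frac{\dd x}{\dd\tau}=\frac{M^{1-q}}{|\lambda|},\qquad
\vartheta=\e\ell'=q-1-\frac{\lambda'M^{1-q}}{\lambda^2},\qquad
A_n=\frac{a_n}{|\lambda|^{N-n}} .
\end{equation}
The slowness condition of Ref.~\cite{mp} is $|\vartheta-(q-1)|\ll q$. No
smallness is required below.

\begin{theorem}
Suppose that $\vartheta$, the $A_n$ and their first $N$ derivatives in $\tau$
are bounded, that $\inf|A_0|>0$, and that $\inf\vartheta>-1/(N-1)$.

(i) Every positive solution on $[x_0,\omega)$ satisfies $c\le U\le C$ for large
$\tau$, with constants independent of the solution, unless
$\int^\omega|\lambda|\,\dd x<\infty$ and $U^{1-q}\to\infty$.

(ii) Suppose also that $A_n\to\bar A_n$ and $\vartheta\to\bar\vartheta$, and
that the derivatives above tend to zero. Put
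\begin{equation}
\bar P_n(s)=\prod_{k=0}^{n-1}\big[s-\e(q_n+k\bar\vartheta)\big],\qquad
\bar F(u)=\sum_{n=0}^N\bar A_n\bar P_n(0)\,u^{q_n}.
\label{corr}
\end{equation}
For every solution with $c\le U\le C$, some positive zero of $\bar F$ is a
limit point of $p/M$. Conversely, let $u_*>0$ be a zero of $\bar F$ such that
$\sum\bar A_nq_nu_*^{q_n}\bar P_n(s)\neq0$ for $\mathrm{Re}\,s=0$. Then some
solution defined near $\omega$ satisfies $p/M\to u_*$.
\end{theorem}

The exception in (i) cannot be omitted, since it contains the regular ends of
Section~{\bf III}. The equation $\bar F=0$ is the corrected characteristic
equation. It reduces to Eq.~(\ref{char}) when $\bar\vartheta=q-1$.

To prove (i), note that $\partial_\tau\ln\ell=\e\vartheta$ and
$\partial_\tau\ln|\lambda|=\e(q-1-\vartheta)$. The function $v$ of Step~1
solves Eq.~(\ref{fam}) with the coefficients
$A_n|\lambda/\lambda(x_1)|^{N-n}$. For $|\tau-\tau(x_1)|\le2$ these satisfy the
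assumptions of Section~{\bf II}, with $B$ independent of $x_1$. Hence
Eqs.~(\ref{half}) and (\ref{obs}) remain true. Equation~(\ref{zeta}) holds with
$r_n=1+(N-n)\vartheta$, which lies between positive constants, so
Eq.~(\ref{ly}) also remains true. Step~2 uses nothing else. Finally,
$\e(q-1)<0$ is equivalent to $M^{1-q}\to0$, that is, to
$\int^\omega|\lambda|\,\dd x<\infty$.

For (ii), the equation satisfied by $u$ is
\[
\sum_{n=0}^NA_n\big[\partial_\tau-\e(q_n+(n-1)\vartheta)\big]\cdots
\big[\partial_\tau-\e q_n\big]u^{q_n}=0 .
\]
The cutoff of Step~4 now gives
$\int_{\tau_1}^{\tau}\bar F(u)\,\dd\tau=o(\tau)$. Suppose that no positive zero
of $\bar F$ is a limit point of $u$. The coefficients of $u^{q_0}$ and of $u$
in $\bar F$ are nonzero. Therefore $\bar F(u)$ eventually has one sign and
satisfies $|\bar F(u)|\ge c'u$ for some $c'>0$. By Eq.~(\ref{ea}) and $U\ge c$,
the integral of $u$ grows at least linearly in $\tau$. This is a contradiction.

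For the converse, the coefficients of the system for $\zeta$ converge. The
limiting system has an equilibrium $\zeta_*$ with last component $u_*$, and the
hypothesis says that its linearization $\mathcal A$ has no imaginary
eigenvalue. The difference $w=\zeta-\zeta_*$ satisfies
$\partial_\tau w=\mathcal Aw+g(\tau,w)$. Here $g(\tau,0)\to0$, and the
Lipschitz constant of $g$ is small for small $w$ and large $\tau$. Let $\Gamma$
be the exponentially decaying Green function of $\partial_\tau-\mathcal A$. For
large $\tau_1$, the map
\[
w\longmapsto\int_{\tau_1}^\infty\Gamma(\tau-t)\,g(t,w(t))\,\dd t
\]
is a contraction of a small ball of continuous functions vanishing at infinity.
Its fixed point is the required solution, and Theorem~3 is proved.

\subsection{Application to the Thomas-Fermi equation}

Consider $p^{(N)}=f(x)p^{q_0}$, and let $\lambda$ be a frozen root. Then
$\bar F$ has exactly one positive zero,
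\begin{equation}
u_*=\prod_{k=1}^{N-1}
\left[\frac{1+k\bar\vartheta}{1+k(q-1)}\right]^{1/[N(q-1)]}.
\label{amp}
\end{equation}
The uncorrected formula (\ref{wkb}) can therefore be asymptotically exact only
if $\bar\vartheta=q-1$.

For the Thomas-Fermi equation $p''=x^{-1/2}p^{3/2}$ one has $q=5/4$ and
$\lambda=2x^{-1/4}/\sqrt5$. The approximation of Ref.~\cite{mp} and its
function $\vartheta$ are
\[
M=\Big(1+\frac{2}{3\sqrt5}\,x^{3/4}\Big)^{-4},\qquad
\vartheta=\frac13+\frac{\sqrt5}{8}\,x^{-3/4}.
\]
Theorem~3 applies on $[1,\infty)$, and Eq.~(\ref{amp}) gives $u_*=(16/15)^2$.
Since $M\sim(2025/16)x^{-3}$, the corrected approximation is
$u_*M\sim144/x^3$. This is Sommerfeld's classical tail \cite{sommerfeld}, which
provides an independent check of Eq.~(\ref{corr}).

\section{Conclusions}

The characteristic polynomial of Mendes and Pedron, introduced to produce
particular solutions, controls all positive solutions of their family. For
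every order and every $q\ne1$ above the sharp threshold $(N-2)/(N-1)$, its real
roots decide whether positive decay, extinction, growth or blow-up can occur.
The $q$-exponential gives the size of every such solution. The sum rule
(\ref{sum}) and the local estimates play the part that superposition plays in
the linear theory. The same argument justifies the order of magnitude of the
WKB-like approximation and corrects its amplitude.

Two questions remain. The general lower bound concerns the maximum of $p/M$
over a unit interval of $\tau$, and it is not determined here for which
coefficients it holds pointwise. Likewise, Theorem~2 and the periodic examples
do not locate the exact boundary between convergence and log-periodic
oscillation for $N\ge3$.

\end{document}
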